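\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\I{\mathcal{I}}
\def\OO{\mathcal{O}}
\def\D{\mathcal{D}}
\def\Sh{\mathcal{S}}
\def\one{\mathbf{1}}
\def\ee{\mathbf{e}}
\def\hchi{\widehat{\chi}}
\def\sm{\setminus}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\reg}{reg}

\title[The regularity of generic subspace arrangements]{The Castelnuovo-Mumford regularity of generic subspace arrangements, up to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a union of $n$ generic linear subspaces of $\PP^d$ of codimensions $c_i\ge2$, and let $e$ be the least integer for which $\prod_i(1-x^{c_i})/(1-x)^e$ has no negative coefficient in degrees $\le d$. Sharpening bounds of Conca and Tsakiris and of Hong, Huang and Tsakiris, we prove that $\reg(X)$ is $e$ or $e+1$ once $n$ is large in terms of $d$. If the $c_i$ are equal, then $\reg(X)=e$ for almost all $n$.
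\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo-Mumford regularity of a projective scheme bounds the degrees of its equations and syzygies, and the degree from which its Hilbert function is polynomial \cite{Mum}. It is hard to compute even for unions of linear spaces.

This paper is about the reduced union $X$ of $n$ generic linear spaces of codimensions $c_1,\dots,c_n\in\{2,\dots,d\}$ in $\PP^d$, over an infinite field. For points the Hilbert function and the regularity are classical, and for lines they follow from the theorem of Hartshorne \& Hirschowitz \cite{HH}. Carlini, Catalisano \& Geramita \cite{CCG} conjectured an extension of that theorem to pairwise disjoint spaces. In general, Derksen \cite{Der} found the Hilbert polynomial and Derksen \& Sidman \cite{DS} proved $\reg(X)\le n$, which Conca \& Tsakiris \cite{CT} improved to $n-\lfloor n/(2d-1)\rfloor$.

The best general bounds so far are due to Hong, Huang \& Tsakiris. They showed that $\reg(X)=O(\sqrt n)$ \cite{HHT1} and, when all $c_i$ equal $c$, that
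$$(1-o(1))\,(c!\,n)^{1/c}\le\reg(X)\le(1+o(1))\binom{d+c-3}{c-1}(c!\,n)^{1/c}$$
\cite{HHT2}. This determines the regularity up to a factor depending on $d$ and $c$.

We determine it up to an additive error of one. Define polynomials $P_j$ by
$$\frac{\prod_{i=1}^n(1-x^{c_i})}{(1-x)^{\nu+1}}=\sum_{j\ge0}P_j(\nu)\,x^j.$$
This is the series familiar from Fr\"oberg's conjecture \cite{Fro}, with the roles of degree and number of variables exchanged, and $P_d$ is the Hilbert polynomial of the ideal $I_X$. Let $e=e(X)$ be the least integer such that $P_j(e-1)\ge0$ for all $j\le d$. Our main result is:

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is an integer $n_0(d)$ such that
$$e(X)\le\reg(X)\le e(X)+1\qquad\text{whenever } n\ge n_0(d).$$
If all the spaces have a fixed codimension $c$, then $\reg(X)=e(X)$ for all $n$ outside a set of density zero.
\end{theorem}

It rests on a nearly complete description of the Hilbert function:

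\begin{theorem}\label{thm:HF}
For $n\ge n_0(d)$ the formula
\begin{equation}\label{eq:HF}
\HF(I_X,\nu)=\begin{cases}0,&\nu\le e-2,\\ P_d(\nu),&\nu\ge e-1\end{cases}
\end{equation}
holds for all $\nu$ with at most one exception, which can only be $e-2$ or $e-1$.
\end{theorem}

In the equidimensional case we can say more:

\begin{theorem}\label{thm:pure}
Fix $2\le c\le d$ and let all $c_i$ equal $c$. Then \eqref{eq:HF} holds in every degree for all $n$ outside a set of density zero. Moreover $e(X)=\xi\, n^{1/c}+O(1)$, where $\xi$ is the largest real root of
$$\sum_{0\le j\le d/c}\frac{(-1)^j\,x^{d-cj}}{j!\,(d-cj)!}.$$
\end{theorem}

For $c=2$ the number $\xi$ is twice the largest zero of the Hermite polynomial $H_d$. For instance, $n$ generic planes in $\PP^4$ have regularity $\sqrt{(6+2\sqrt6)\,n}+O(1)$. The constant here is $3.30\ldots$, where \cite{HHT1} gives the range from $3$ to $3\sqrt2$. For disjoint spaces, \eqref{eq:HF} gives the Hilbert function conjectured in \cite{CCG}. In that case, and in characteristic zero, estimates of a similar kind can also be extracted from the stationarity argument of Blomenhofer \& Casarotti \cite{BC}.

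The lower bound of Theorem \ref{thm:main} holds for every $n$. It is attained for points, for lines, and for the $2d-1$ spaces of codimension $2$ in \cite[Theorem 2]{CT}. We have not been able to decide whether it is always attained. Our proof gives no explicit value for $n_0(d)$, so it does not supersede the earlier bounds for small $n$.

The proof degenerates $\PP^d$ to products of projective spaces. On a product of lines the Euler characteristic is one of the polynomials introduced by Shearer \cite{She} for the Lov\'asz local lemma, and we adapt an idea of He, Li, Sun \& Zhang \cite{HLSZ} from the quantum version of that lemma. The other products are handled by blowing up a flag in each factor. This gives the regularity up to an additive constant. We then reduce the constant by shrinking the problem while losing very little of its Euler characteristic.

Notation is fixed in \S\ref{sec:conv} and preliminaries are collected in \S\ref{sec:prelim}. Theorems \ref{thm:HF}, \ref{thm:pure} and \ref{thm:main} are proved in \S\ref{sec:HF}, \S\ref{sec:pure} and \S\ref{sec:main}, respectively.

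\section{Conventions}\label{sec:conv}

Equations are \emph{generic} if their coefficients are algebraically independent over a field of definition of all the data chosen before. We extend the ground field as needed. By semicontinuity, our theorems then hold on a dense open set of arrangements over any infinite field. No constant depends on the field, and in a sequence of arrangements the field may vary.

We use multi-index notation $|\beta|$, $\beta!$, $N^\beta$, and for a set $B$ of indices we put $N^B=\prod_{v\in B}N_v$. Inequalities between vectors and the positive part $p_+$ are taken entrywise. The unit vectors are written $\ee_B$, and $\one$ is the all-ones vector. We abbreviate $A\sm\{v\}$ to $A\sm v$. A quantity is $\Theta(x)$ if it lies between two positive constant multiples of $x$. Cohomology of a complex means hypercohomology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity}\label{sec:reg}
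We use the following facts from \cite[Lecture 14]{Mum}. One has $\reg(X)\le r$ if and only if $H^i(\I_X(r-i))=0$ for all $i\ge1$. In that case $H^i(\I_X(\nu))=0$ for $i\ge1$ and $\nu\ge r-i$, and a general hyperplane section has regularity $\le r$. Conversely, if a general hyperplane section has regularity $\le r$, then $H^i(\I_X(\nu))=0$ for $i\ge2$ and $\nu\ge r-i$. We also use the bound $\reg(X)\le n$ of \cite{DS}.

\subsection{Systems}\label{sec:systems}
For integers $s$, $\delta\ge0$ and $N\ge1$ let
$$\Pi^s_\delta(N)=\{\alpha\in\NN^\delta:\ \alpha_1+\dots+\alpha_j<N+s(j-1)\ \text{ for } j=1,\dots,\delta\}.$$
For $s<0$ and $\delta\ge1$ this is the simplex $|\alpha|\le N-1+s(\delta-1)$. For $s\ge0$ it is the set of lattice points of a Pitman-Stanley polytope \cite{SP}.

\begin{definition}
A \emph{system} $\D$ consists of \emph{factors} $a=1,\dots,f$, with dimensions $\delta_a\ge1$ and \emph{sizes} $N_a\ge1$, and of $n_\beta$ \emph{components} of each \emph{type} $\beta\in\NN^f$, $0\ne\beta\le\delta$. A component of type $\beta$ is a subspace of $\prod_a\mathbb A^{\delta_a}$ cut out by $\beta_a$ generic affine-linear equations in the variables of the factor $a$, for each $a$. We let $h_s(\D)$ be the dimension of the space of polynomials with exponents in $\prod_a\Pi^s_{\delta_a}(N_a)$ that vanish on all components.
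\end{definition}

We always write $m=|\delta|$ for the \emph{dimension} of a system and $\ell=\min_aN_a$. The \emph{excess} is $m-f$, and a system of excess $0$ is a \emph{box}. Components with $|\beta|=1$ are \emph{divisors}. When a construction produces a factor of dimension $0$ or a type $\beta\not\le\delta$, it is omitted.

We now interpret $h_s$ geometrically. For $s<0$ put $Y_\delta=\PP^\delta$, $H_\delta=\OO(1)$ and $L_\delta(N)=\OO(N-1+s(\delta-1))$. For $s\ge0$ let $Y_0$ be a point with $H_0=L_0(N)=\OO$. Let $Y_\delta\to Y_{\delta-1}$ be the $\PP^1$-bundle whose tautological bundle $H_\delta$ has direct image $\OO\oplus H_{\delta-1}$, and put
$$L_\delta(N)=H_\delta^{N-1}\otimes(H_{\delta-1}\otimes\dots\otimes H_1)^s.$$
The direct image of $L_\delta(N)$ is $\bigoplus_{j=0}^{N-1}L_{\delta-1}(N+s-j)$, which matches the partition of $\Pi_\delta^s(N)$ by $\alpha_1=j$. So in both cases $Y_\delta$ is a smooth compactification of $\mathbb A^\delta$, the bundle $H_\delta$ is generated by the affine-linear forms, and $H^0(L_\delta(N))$ has the monomial basis $\Pi_\delta^s(N)$. The polynomial $\pi^s_\delta(N)=\chi(L_\delta(N))$ equals $|\Pi^s_\delta(N)|$ if $s\ge-1$ and $N\ge1$.

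Put $Y=\prod_aY_{\delta_a}$ and $L=\boxtimes_aL_{\delta_a}(N_a)$. To a component attach the Koszul complex of its equations, with the term $\OO_Y$ deleted and the rest placed in degrees $\le0$. Let $F$ be the tensor product of these complexes. It is a complex of vector bundles for all values of the coefficients, so the cohomology of $F\otimes L$ is upper semicontinuous in them. For generic coefficients, the equations of the components through any point of $Y$ form a regular sequence there, and each component in $Y$ is the closure of its affine part. For ideals generated by disjoint parts of a regular sequence, the derived tensor product equals the intersection. Hence $F$ resolves the ideal sheaf of the union, and $h_s(\D)=h^0(F\otimes L)$. If $\nabla_a$ is the backward difference in $N_a$, then
\begin{equation}\label{eq:chi}
\chi_s(\D):=\chi(F\otimes L)=\prod_\beta(1-\nabla^\beta)^{n_\beta}\ \prod_a\pi^s_{\delta_a}(N_a).
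\end{equation}

Unless stated otherwise $s=-1$, and then we write $h$ and $\chi$. For a box, $s$ is irrelevant. We call $\D$ \emph{natural} if
$$h(\D)\le\max\{\chi(\D),0\}.$$
The arrangement $X$ gives a system with one factor, of dimension $d$ and size $\nu+d$, for which $h=\HF(I_X,\nu)$ and $\chi=P_d(\nu)$. Likewise its section by $\PP^j$, with size $\nu+j$, has $\chi=P_j(\nu)$.

\subsection{Shearer's Polynomials}
Let $A$ be a finite set of \emph{vertices}. A \emph{density} on $A$ is a vector $p\ge0$ indexed by the non-empty subsets of $A$. It is \emph{symmetric} if $p_B$ depends only on $|B|$. For $A'\subseteq A$ put
$$z_p(A')=\sum(-p_{B_1})\cdots(-p_{B_j}),$$
the sum being over all sets $\{B_1,\dots,B_j\}$, $j\ge0$, of disjoint non-empty subsets of $A'$. For $v\in A'$ and $B\subseteq A'$ we have
\begin{gather}
z_p(A')=z_p(A'\sm v)-\sum_{v\in E\subseteq A'}p_E\,z_p(A'\sm E),\label{eq:rec}\\
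z_{p+y\ee_B}(A')=z_p(A')-y\,z_p(A'\sm B).\label{eq:lin}
\end{gather}
Let $\Sh_A$ be the set of densities with $z_p(A')>0$ for all $A'\subseteq A$. Call $p$ \emph{critical} if $z_p(A)=0$ and $z_p(A')>0$ for all $A'\subsetneq A$. Call it \emph{$c$-full} if $2\le c\le|A|$ and $p_B>0$ whenever $|B|=c$. The next lemma is standard; see \cite{She,SS}.

\begin{lemma}\label{lem:shearer}
\begin{enumerate}[(i)]
\item If all $z_p(A')$ are $\ge0$, they decrease as $A'$ grows, and $p\le\one$.
\item A path of densities that starts in $\Sh_A$, and along which $z(A)>0$, stays in $\Sh_A$. In particular, $0\le p'\le p\in\Sh_A$ implies $p'\in\Sh_A$.
\item If $p$ is $c$-full, all $z_p(A')$ are $\ge0$ and $z_p(A)=0$, then $p$ is critical.
\item Let $p\in\Sh_A$ and $v\in A'\subsetneq A$. Then $z_p(A)/z_p(A\sm v)\le z_p(A')/z_p(A'\sm v)$, with strict inequality if $p$ is $2$-full.
\end{enumerate}
\end{lemma}
\begin{proof}
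Part (i) follows from \eqref{eq:rec}. At a first exit from $\Sh_A$, part (i) would give $z(A)=0$. Together with \eqref{eq:lin} this proves (ii).

For (iii), let $A'$ be minimal with $z_p(A')=0$ and suppose $A'\ne A$. Take a $c$-set $B$ that meets $A'$ and contains some $v\notin A'$. Then (i) and \eqref{eq:rec} give $z_p(A'\cup B)\le-p_Bz_p(A'\sm B)<0$, a contradiction.

For (iv), write the left side as $1-\sum_{E\ni v}p_Ez_p(A\sm E)/z_p(A\sm v)$. Each quotient $z_p(A\sm v)/z_p(A\sm E)$ is a product of ratios of the same kind for smaller sets. By induction on $|A|$, the terms with $E\subseteq A'$ are at least the corresponding terms for $A'$. If $p$ is $2$-full, there is a further positive term.
\end{proof}

Suppose $1\in A$ and $p|_{A\sm1}\in\Sh_{A\sm1}$. For $E\ni1$ define
$$\kappa_E=\frac{z_p(A\sm1)}{z_p(A\sm E)}\in(0,1],\qquad\theta_E=\frac{p_E}{\kappa_E},\qquad p^E=p|_{A\sm1}+\kappa_E\,\ee_{E\sm1},$$
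the last only for $|E|\ge2$. Then $z_p(A)=z_p(A\sm1)(1-\sum_E\theta_E)$. By \eqref{eq:lin} and Lemma \ref{lem:shearer}, the density $p|_{A\sm1}+y\ee_{E\sm1}$ lies in $\Sh_{A\sm1}$ if and only if $y<\kappa_E$. Moreover $p^E$ is critical if $p$ is $c$-full with $c<|A|$, or if $|A|=2$.

To a system we attach a set $A$ of $m$ vertices, of which $\delta_a$ belong to the factor $a$. A subset $B\subseteq A$ then has a type $\beta$. We define the density and the normalized Euler characteristic of the system by
$$p_B=\beta!\,n_\beta/N^\beta,\qquad\hchi=\delta!\,\chi/N^\delta.$$

\begin{lemma}\label{lem:expansion}
A box has $\hchi=z_p(A)$. For systems with given $\delta$, bounded density and no divisors, there are polynomials $g_a$ such that
$$\hchi=z_p(A)+\sum_a\frac{g_a(p)}{N_a}+O(\ell^{-2}).$$
If $q$ is symmetric, then $g_a(q)=\binom{\delta_a}2g$ for a number $g$ that depends only on $q$.
\end{lemma}
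\begin{proof}
As $\pi^{-1}_\delta(N)=\binom N\delta$, formula \eqref{eq:chi} says that $\chi$ is the coefficient of $x^\delta$ in $\prod_a(1+x_a)^{N_a}\prod_\beta(1-u^\beta)^{n_\beta}$, where $u_a=x_a/(1+x_a)$. For a box the claim follows by working modulo the $x_a^2$. In general put $x_a=y_a/N_a$ and $G=\sum_\beta p_\beta y^\beta/\beta!$. The logarithm of the product is
$$\sum_ay_a-G+\sum_a\frac{y_a^2}{N_a}\Big(\frac{\partial G}{\partial y_a}-\frac12\Big)+O(\ell^{-2}),$$
and the coefficient of $y^\delta/\delta!$ in $\exp(\sum y_a-G)$ is $z_p(A)$. This gives the expansion. In the symmetric case $G$ may be replaced by a polynomial in $\sum y_b$. Then $g_a(q)$ is the coefficient of $y^\delta/\delta!$ in $y_a^2\Psi(\sum y_b)$, for a series $\Psi$ that depends only on $q$. This coefficient is $\delta_a(\delta_a-1)\Psi^{(m-2)}(0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:HF}}\label{sec:HF}

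We study systems whose density is nearly critical. We show first that they are natural when $\ell|\hchi|$ exceeds a large constant (Proposition \ref{prp:coarse}), and then that any positive constant will do (Proposition \ref{prp:fine}).

\subsection{Horace Steps}\label{sec:horace}
We use the m\'ethode d'Horace \cite{HH,Hir} in the following form. Let $\D$ have excess $\le1$. Number the vertices $1,\dots,m$ so that the first factor has vertex set $\{1\}$ or $\{1,2\}$, and all other factors have dimension $1$. We index those other factors by their vertices. The types with $\beta_1\ge1$ correspond bijectively to the subsets $E\ni1$.

A \emph{batch} is either one component of type $\{1\}$, or a possibly empty set of components whose types all contain $1$ and one further common vertex. Let $D\cong(\PP^1)^{m-1}$ be the preimage in $Y$ of a general member of $|H_{\delta_1}|$. Specialize one equation of each member of a batch to the equation of $D$. The members become pairwise disjoint generic subvarieties of $D$, of types $E\sm1$. Let $G$ and $G_D$ be the ideals of their union in $Y$ and in $D$. Tensor
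$$0\to\OO_Y(-D)\to G\to G_D\to0$$
with $L$ and with the complex of the other components. The left term gives the \emph{residual}, which is $\D$ with the batch removed and the first size lowered by $1$. The right term gives the \emph{trace}. It is zero for a batch of type $\{1\}$, and otherwise it is a box on $A\sm1$. If the first factor is a surface of size $r$, then the vertex $2$ has size $r+s$ in the trace.

By semicontinuity, each $h^i$ of $\D$ is at most the sum of those of the residual and the trace, and $\chi_s$ is additive. We call this operation a \emph{step}. To schedule steps we use two classical apportionment rules.

\begin{lemma}\label{lem:schedule}
Given at most $T$ positive numbers $\theta_E$ with sum $1$, there is a sequence $E_1,E_2,\dots$ for which $\mu_E(k)=|\{j\le k:E_j=E\}|$ satisfies
\begin{enumerate}[(i)]
\item $\theta_E(k-T)\le\mu_E(k)\le\theta_Ek+1$ for all $E$ and $k$,
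\end{enumerate}
and there is another one for which
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\mu_E(k)\le\theta_E(k+T)$ for all $E$ and $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the pairs $(j,E)$, $j\ge0$, by increasing $j/\theta_E$. If the $k$-th pair has value $v$, then $\theta_Ev\le\mu_E(k)\le\theta_Ev+1$, and so $v\le k\le v+T$. This gives (i). Using only $j\ge1$ we get $\theta_Ev-1\le\mu_E(k)\le\theta_Ev$ and $v\le k+T$, which gives (ii).
\end{proof}

We always take $T=2^m$ and omit the sets $E$ with $\theta_E=0$.

\subsection{First Hilbert Function Lemma}
The next lemma treats boxes. Its proof divides one factor among the types in the proportions $\theta_E$, an idea that we take from \cite{HLSZ}.

\begin{lemma}\label{lem:box}
Consider a box of dimension $m$ and density $p$, with all sizes $\ge1/\varepsilon$.
\begin{enumerate}[(i)]
\item If $p+m\varepsilon\one\in\Sh_A$, then $H^i(F\otimes L)=0$ for $i>0$, so that $h=\chi$.
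\item If $3m\varepsilon\le1$ and $(p-3m\varepsilon\one)_+\notin\Sh_A$, then $h=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.

(i) Form $\kappa_E$ and $\theta_E$ for $q=p+m\varepsilon\one$. Divide the components of each type $E\ni1$ into batches with at most $\lceil\kappa_EN^{E\sm1}\rceil$ members. This needs at most $p_EN_1/\kappa_E+1\le\theta_EN_1$ batches. Since $\sum\theta_E<1$, we can add empty batches to get $N_1$ in all. Perform these $N_1$ steps.

Each trace is zero or has a density $p'$ with $p'+(m-1)\varepsilon\one\le q|_{A\sm1}+y\ee_{E\sm1}$ for some $y<\kappa_E$; for an empty batch the last term is absent. By induction the traces have no higher cohomology. The last residual has degree $-1$ on the first factor and no component involving that factor, so it has no cohomology.

(ii) Put $q=(p-3m\varepsilon\one)_+$. It suffices to find $N_1$ batches whose traces have no sections. If $q|_{A\sm1}\notin\Sh_{A\sm1}$, empty batches will do, by induction. Otherwise form $\kappa_E$ and $\theta_E$ for $q$. Then $\sum\theta_E\ge1$, for if not, scaling the entries $q_E$, $E\ni1$, up from $0$ would give $q\in\Sh_A$ by Lemma \ref{lem:shearer}(ii). So the numbers $\theta_E'=\min\{\theta_E,1\}$ also have sum $\ge1$.

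Let $q_E>0$ and $|E|\ge2$. A batch of $\lceil(\kappa_E+3(m-1)\varepsilon)N^{E\sm1}\rceil$ components of type $E$ has a trace of density $p'$ with $(p'-3(m-1)\varepsilon\one)_+\ge q^E$. By induction this trace has no sections. The batch has at most $wN^{E\sm1}$ members, where $w=\kappa_E+(3m-2)\varepsilon\le2$. Since $p_E\ge\theta'_Ew+2\varepsilon$, we can form $\lfloor p_EN_1/w\rfloor\ge\theta'_EN_1$ such batches. There are also at least $\theta'_{\{1\}}N_1$ batches of type $\{1\}$. This gives at least $N_1$ in all.
\end{proof}

Since polynomials are locally Lipschitz, we obtain:

\begin{corollary}\label{cor:box}
Every critical density has a neighborhood and a constant $C$ such that each box with density in that neighborhood and $\ell|\hchi|\ge C$ is natural.
\end{corollary}

\subsection{Splitting a Factor}
Fix a factor $a$ of $\D$ and write $N_a=M+M'$ with $M,M'\ge1$. For each component, declare some number $\beta'$ of its $\beta_a$ equations in that factor to be \emph{left}, and the other $\beta''$ to be \emph{right}. For $0\le i\le\delta_a$, the \emph{piece} $\D_i$ is obtained by replacing the factor $a$ by two factors, of dimensions $i,\delta_a-i$ and sizes $M,M'$, and replacing the entry $\beta_a$ of each component by $(\beta',\beta'')$. The following lemma is in the spirit of Dumnicki's diagram cutting \cite{Dum}.

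\begin{lemma}\label{lem:split}
\begin{enumerate}[(i)]
\item We have $h_s(\D)\le\sum_ih_s(\D_i)$. If $s\ge-1$, then $\chi_s(\D)=\sum_i\chi_s(\D_i)$.
\item Let $s\ge0$ and $1\le N_a'\le N_a-(s+1)(\delta_a-1)$ for all $a$. For $0\le\iota\le\delta$ let $\D'_\iota$ have dimensions $\iota$, sizes $N'$, and the same numbers $n_\beta$ as $\D$. Then there are integers $b_\iota\ge0$ with $h(\D)\le\sum b_\iota h_s(\D_\iota')$ and $\chi(\D)=\sum b_\iota\chi_s(\D_\iota')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof write $\delta$ for $\delta_a$, and $x_1,\dots,x_\delta$ for the variables of the factor $a$. The \emph{index} of $\alpha\in\NN^\delta$ is the largest $i$ with $(\alpha_1,\dots,\alpha_i)\in\Pi_i^s(M)$. Put
$$\varphi(\alpha)=\big((\alpha_1,\dots,\alpha_i),\ (\alpha_1+\dots+\alpha_{i+1}-M-si,\ \alpha_{i+2},\dots,\alpha_\delta)\big).$$
Then $\varphi:\NN^\delta\to\bigsqcup_i\Pi^s_i(M)\times\NN^{\delta-i}$ is injective, and it is bijective if $s\ge-1$. Moreover $\alpha\in\Pi^s_\delta(M+M')$ if and only if the second part of $\varphi(\alpha)$ lies in $\Pi^s_{\delta-i}(M')$.

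Let $Q$ be any finite set of exponents in all the variables, and let $Q_i$ be the image under $\varphi$ of its elements of index $i$. Let $h(Q)$ be the dimension of the space of polynomials supported on $Q$ that vanish on the components. Define $h(Q_i)$ likewise, with the components of $\D_i$. We claim that
\begin{equation}\label{eq:cut}
h(Q)\le\textstyle\sum_ih(Q_i).
\end{equation}
Let $R_i\subseteq Q$ consist of the elements of index $\ge i$. Keep only the components with $\beta''\le\delta-i$, and take their right equations to be generic combinations of $x_{i+1},\dots,x_\delta,1$. Let $V_i$ be the space of polynomials supported on $R_i$ that vanish on them. Then $\dim V_0=h(Q)$ and $\dim V_\delta=h(Q_\delta)$. So it suffices to prove $\dim V_i\le\dim V_{i+1}+h(Q_i)$ for $i<\delta$.

Multiply the coefficient of $x_{i+1}$ in each right equation by $t^2$, for a new indeterminate $t$. This does not change $\dim V_i$. Put $b=M+si$, and let $w$ be the degree of a monomial in $x_1,\dots,x_{i+1}$. A monomial of $R_i$ lies in $R_{i+1}$ if $w<b$, and has index $i$ if $w\ge b$. Over the local ring at $t=0$, let $\Lambda$ be the lattice spanned by the former monomials and by $t^{2(w-b)+1}$ times the latter. The image of $V_i\cap\Lambda$ in $\Lambda/t\Lambda$ has dimension $\dim V_i$. Write the image of $u\in V_i\cap\Lambda$ as a pair of polynomials $(u_-,u_+)$, according to the two kinds of monomials.

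At $t=0$ the polynomial $u$ becomes $u_-$. For a component with $\beta''<\delta-i$, the linear parts of the equations stay independent at $t=0$. Hence $u_-\in V_{i+1}$.

Next substitute $t^{-2}x_j$ for $x_j$, $j\le i+1$, and multiply $u$ by $t^{2b-1}$. At $t=0$ we now get $u_+$. The left equations, rescaled, become generic linear forms in $x_1,\dots,x_{i+1}$. The right equations become generic combinations of $x_{i+1},\dots,x_\delta,1$. If $\beta'\le i$ and $\beta''\le\delta-i$, these have independent linear parts, so $u_+$ vanishes on their zero set. Finally,
$$u_+=x_{i+1}^b\,\tilde u\Big(\frac{x_1}{x_{i+1}},\dots,\frac{x_i}{x_{i+1}};\ x_{i+1},\dots,x_\delta\Big)$$
with $\tilde u$ supported on $Q_i$. Thus $\tilde u$ vanishes on the components of $\D_i$, and \eqref{eq:cut} follows.

This gives the inequality in (i). For $s\ge-1$ the bijection $\varphi$ gives the polynomial identity $\pi^s_\delta(M+M')=\sum_i\pi_i^s(M)\pi^s_{\delta-i}(M')$. The differences in $M$ and in $M'$ act in the same way on its left side, so \eqref{eq:chi} shows that $\chi_s$ is additive.

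For (ii) take $M=N_a'$ and declare all equations left. The simplex $\Pi^{-1}_\delta(N_a)$ contains $\Pi_\delta^s(M)$, and $\varphi$ maps it onto $\bigsqcup_i\Pi^s_i(M)\times B_i$, where the sets $B_i$ depend only on $N_a-M$. No equation involves the variables of $B_i$. Now apply \eqref{eq:cut} and the polynomial identity $\binom{N_a}\delta=\sum_i|B_i|\pi^s_i(M)$ in each factor in turn.
\end{proof}

\subsection{Second Hilbert Function Lemma}\label{sec:second}
In this subsection and the next we fix $K\ge3$ and a critical $c$-full density $q$ on $A$, with $c<m$. Let $\rho$ be any critical density in a small neighborhood of $q$ that vanishes on singletons. We consider systems on $A$ with all $N_a\le K\ell$, and such that $\rho_B=\rho_\beta$ depends only on the type $\beta$ of $B$. Such a system is \emph{light}, respectively \emph{heavy}, if for all $\beta$
$$n_\beta\le\lceil\rho_\beta N^\beta/\beta!\rceil,\qquad\text{respectively}\qquad n_\beta\ge\lfloor\rho_\beta N^\beta/\beta!\rfloor.$$
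Constants depend only on $q$ and $K$. These conditions leave no room for rounding errors. The parameter $s$ provides that room.

\begin{lemma}\label{lem:excess1}
There is an $s_1$ such that the following hold for systems of excess $1$.
\begin{enumerate}[(i)]
\item If $\D$ is light and $s,\ell\ge s_1$, then $h_s(\D)\le\chi_s(\D)$.
\item If $\D$ is heavy and $s=-2t$ with $t\ge s_1$, then $h_s(\D)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the size of the surface factor. Form $\kappa_E$, $\theta_E$ and $\rho^E$ for $\rho$, so that $\sum\theta_E=1$, and write $B=E\sm\{1,2\}$. Since $q^E$ is critical, we have $z_{\rho^E}(A\sm\{1,2\})\ge\gamma$ for a constant $\gamma>0$. Let $\rho^{E,\sigma}$ be $\rho^E$ with the entries whose index contains $2$ multiplied by $\sigma$. Then
\begin{equation}\label{eq:sigma}
z_{\rho^{E,\sigma}}(A')=\sigma\,z_{\rho^E}(A')+(1-\sigma)\,z_{\rho^E}(A'\sm2).
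\end{equation}
At the $k$-th step the surface has size $r=M+1-k$, and the batch has type $E=E_k$.

(i) Use the sequence of Lemma \ref{lem:schedule}(i) for $k\le M$, where we may assume $M\ge2T$. Let the batch have $\lceil\kappa_E(1+2T/M)N^B\rceil$ members if $2\notin E$, and $\lceil\kappa_E(r+2T)N^B\rceil$ members if $2\in E$. If fewer components of type $E$ remain, take them all. These steps use up all components involving the surface, because $(M-T)(1+2T/M)\ge M$ and
\begin{align*}
\sum_{k\le M,\ E_k=E}(r+2T)&=\sum_{k\le M}\mu_E(k)+2T\mu_E(M)\\
&\ge\theta_E\Big(\frac{(M-T)^2}2+2T(M-T)\Big)\ge\theta_E\frac{M^2}2.
\end{align*}
The last residual has no cohomology, as $L_2(0)$ has degree $-1$ on the fibers of $Y_2\to Y_1$.

After the $k$-th step, at most $(\rho_E(r+T)+1)N^B$ components of any type $E\not\ni2$ remain. In the trace they have type $B\cup\{2\}$, while the remaining components with $\beta_1=2$ miss $D$. Put $\sigma=r/(r+s)$ and $\varepsilon=1/\min\{\ell,r+s\}$. Then the $k$-th trace has density at most $\rho^{E_k,\sigma}+O(\varepsilon)\one$. By \eqref{eq:sigma} and Lemma \ref{lem:shearer}(i), all values of $z_{\rho^{E_k,\sigma}}$ are $\ge(1-\sigma)\gamma$. Also
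$$\frac{1-\sigma}\varepsilon=\min\Big\{s,\frac{s\ell}{r+s}\Big\}\ge\frac{s_1}{K+1}.$$
For large $s_1$, Lemma \ref{lem:box}(i) therefore applies to every trace.

(ii) We may assume $M>2t$, since otherwise $\Pi^s_2(M)$ is empty. Use the sequence of Lemma \ref{lem:schedule}(ii) for $k\le M-2t$. Let the batch have $\lfloor\kappa_EN^B\rfloor$ members if $2\notin E$, and $\lfloor\kappa_E(r-T-1)N^B\rfloor$ members if $2\in E$. For $t\ge T$ there are enough components, because $\mu_E(M-2t)\le\theta_EM$ and
$$\sum_{k\le M-2t,\ E_k=E}(r-T-1)\le\sum_{k=1}^{M-T-1}\mu_E(k)\le\theta_E\frac{M^2}2.$$
The last residual has degree $-1$ on $\PP^2$, so it has no sections.

After the $k$-th step, at least $\rho_E(r-1-T)N^B-1$ components of any type $E\not\ni2$ remain. Enlarge the size $r-2t$ of the vertex $2$ in the trace to $r-t$; this can only increase $h$. Put $\sigma=r/(r-t)\in(1,2)$ and $\varepsilon=1/\min\{\ell,r-t\}$. The density is then at least $\rho^{E_k,\sigma}-O(\varepsilon)\one$. By \eqref{eq:sigma} we have $z_{\rho^{E_k,\sigma}}(A\sm1)\le-(\sigma-1)\gamma$, and $(\sigma-1)/\varepsilon\ge t/K$. For large $s_1$, Lemma \ref{lem:box}(ii) shows that no trace has a section.
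\end{proof}

\subsection{Third Hilbert Function Lemma}
We now allow any positive excess.

\begin{lemma}\label{lem:excess}
There are $\ell_0$ and $s_0$ such that the following hold for systems of positive excess.
\begin{enumerate}[(i)]
\item If $\D$ is light and $\ell\ge\ell_0$, then $h_{s_0}(\D)\le\chi_{s_0}(\D)$.
\item If $\D$ is heavy, then $h_{-2s_1}(\D)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\sum\delta_aN_a$. Split a factor of largest size into sizes $\lfloor N_a/2\rfloor$ and $\lceil N_a/2\rceil$. The ceiling is subadditive and the floor is superadditive. So, by the binomial theorem, the equations can be declared left or right in such a way that all pieces of a light system are light, and all pieces of a heavy system are heavy. As $K\ge3$, the bound on the ratio of sizes persists. The excess drops by at most $1$.

By Lemmas \ref{lem:split}(i) and \ref{lem:excess1}, only the systems of small size remain. In (ii), if all sizes are $\le2s_1$, there are no monomials and we are done. In (i), taking $\ell_0,s_0\ge s_1$, it remains to treat the systems with all sizes in $[\ell_0,2\ell_0)$.

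Let $Y'=\prod_aY_{\delta_a-1}$. The map $\varpi:Y\to Y'$ has fibers $(\PP^1)^f$, with $f<m$. We have $L=L^\circ\otimes\varpi^*\mathcal A^s$, where $L^\circ=\boxtimes_aH_{\delta_a}^{N_a-1}$ and $\mathcal A$ is ample on $Y'$. We claim that, if $\ell_0$ is large, $F\otimes L^\circ$ has no cohomology in positive degrees on \emph{any} fiber of $\varpi$.

The map $\varpi$ is defined over the prime field. A given fiber lies over a point of that model of $Y'$, whose residue field has transcendence degree $\le m$. So after at most $m$ components are set aside, the coefficients of the others are algebraically independent over this residue field. The sections of $H_{\delta_a}$ restrict onto the linear forms on the $a$-th line of the fiber. Hence those other components cut out a generic box on the fiber, which the components with some $\beta_a\ge2$ miss.

Let $A'\subsetneq A$ contain one vertex of each factor. Even if the sizes of the box are lowered by up to $m^2$, its density is at most $\rho|_{A'}+O(1/\ell_0)\one$. As $q|_{A'}\in\Sh_{A'}$, Lemma \ref{lem:box}(i) applies to all these boxes when $\ell_0$ is large. The components set aside contribute a complex in degrees $\le0$. Its terms are sums of line bundles of degree between $-m^2$ and $0$ on each line. The claim follows.

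Let $U$ be the open subset of the affine $\ZZ$-space of coefficients on which this vanishing holds for all fibers. On $Y'\times U$ the complex $R\varpi_*(F\otimes L^\circ)$ has no cohomology sheaves in positive degrees. Since $U$ is noetherian, Serre vanishing shows that the derived image of $F\otimes L$ on $U$ has the same property for large $s$. By base change, $h_s(\D)=\chi_s(\D)$ over every field. As $\rho\le\one$, only finitely many systems are concerned, so one $s_0$ serves for all.
\end{proof}

\begin{proposition}\label{prp:coarse}
Fix $\delta$, $K$ and a critical $c$-full density $q$, with $c<m$ if the excess is positive. There are a constant $C$ and a neighborhood of $q$ such that every system without divisors, with density in that neighborhood, all $N_a\le K\ell$ and $\ell|\hchi|\ge C$, is natural.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:box} we may assume that the excess is positive. Note that $\ell$ is large when $C$ is. By \eqref{eq:lin}, the function $\lambda\mapsto z_{\lambda q}(A)$ has negative derivative at $1$. So for $p$ near $q$ there is a critical density $\rho=\lambda p$ near $q$, with $\lambda-1$ of the same sign and order as $z_p(A)=\hchi+O(1/\ell)$. We use Lemma \ref{lem:excess} with $K+3$ in place of $K$.

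Suppose $\ell\hchi\ge C$, and put $N_a'=N_a-(s_0+1)(\delta_a-1)$. For large $C$ we have $n_\beta\le\rho_\beta N'^\beta/\beta!$. By Lemma \ref{lem:split}(ii) it suffices to show that $h_{s_0}(\D'_\iota)\le\chi_{s_0}(\D'_\iota)$ for all $\iota$. If $\D_\iota'$ is a box, its vertices form a proper subset of $A$, and Lemma \ref{lem:box}(i) applies. Otherwise add $m-|\iota|$ factors of dimension $1$ and size $\ell$ that no component involves. This multiplies both sides by the same number and gives a light system on $A$, to which Lemma \ref{lem:excess}(i) applies.

Suppose $\ell\hchi\le-C$, and put $N'_a=N_a+(2s_1-1)(\delta_a-1)$. Then $\Pi_{\delta_a}^{-2s_1}(N_a')=\Pi^{-1}_{\delta_a}(N_a)$. For large $C$ the system with sizes $N'$ is heavy, so $h=0$ by Lemma \ref{lem:excess}(ii).
\end{proof}

\subsection{Halving the Sizes}\label{sec:fine}

\begin{definition}
A sequence of systems with fixed $\delta$ and no divisors is \emph{admissible} if $\ell\to\infty$, all $N_a$ are $O(\ell)$, and the densities tend to a critical $c$-full density $q$, for some $c$. If the excess is positive, we also require that $q$ be symmetric and $c<m$.
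\end{definition}

\begin{proposition}\label{prp:fine}
In an admissible sequence with $\liminf\ell|\hchi|>0$, all but finitely many systems are natural.
\end{proposition}

For boxes the absence of divisors is no restriction. Deleting the divisors of type $\{v\}$ and lowering $N_v$ by their number changes neither $h$ nor $\chi$. Since $q_{\{v\}}<1$, the sizes keep their order, and the new limit density is still critical and $c$-full.

We prove Proposition \ref{prp:fine} by induction on $m$, and for fixed $m$ on the excess. Suppose first that $c=m$, which covers the case $m=2$. The systems are then boxes, and the components of type $A$ are generic points. Without them the limit density lies in $\Sh_A$, so $h=\chi$ by Lemma \ref{lem:box}(i). Each generic point lowers $\chi$ by $1$, and lowers $h$ by $1$ unless $h=0$. So the systems are natural.

From now on $c<m$. A \emph{counterexample} is an admissible sequence of systems that are not natural, with $\chi$ of constant sign and $\liminf\ell|\hchi|>0$. We pass to subsequences freely. By Proposition \ref{prp:coarse}, a counterexample has $|\hchi|=\Theta(1/\ell)$, that is, $|\chi|=\Theta(\ell^{m-1})$. The next two lemmas produce new counterexamples with the same $\delta$ and $q$.

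\begin{lemma}\label{lem:halve}
Given a counterexample and a factor $a$, there is a counterexample in which $N_a$ is replaced by $N_a/2+O(1)$ and $\hchi$ is multiplied by $(1+3\delta_a)/4+o(1)$.
\end{lemma}
\begin{proof}
Split the factor with $M=\lfloor N_a/2\rfloor$. Distributing the components of each type with the binomial weights $\binom{\beta_a}{\beta'}M^{\beta'}M'^{\beta''}/N_a^{\beta_a}$ preserves the densities up to $O(\ell^{-2})$. If $\delta_a=1$, both pieces then have normalized Euler characteristic $\hchi+o(1/\ell)$ by Lemma \ref{lem:expansion}. One of them is not natural, by Lemma \ref{lem:split}(i).

Let $\delta_a\ge2$, so that $q$ is symmetric. Give the left vertices of a piece the sign $+1$ and the right vertices the sign $-1$. For $B\subseteq A$, let $\omega(B)$ be the sum of the products of the signs over all pairs of such vertices in $B$. Thus $\omega(B)=((\beta'-\beta'')^2-\beta_a)/2$, and its mean for the binomial weights is $O(\ell^{-2})$. Hence, for any $\alpha=O(1/\ell)$, we can alter the distribution so that the density of each $c$-set $B$ becomes $p_B+\alpha\omega(B)+O(\ell^{-2})$. This is possible because $q_B>0$.

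In $\D_i$ we have $\omega(A)=((2i-\delta_a)^2-\delta_a)/2$ and $\sum_{|B|=c}\omega(B)=\binom{m-2}{c-2}\omega(A)$. We also have $2\binom i2+2\binom{\delta_a-i}2-\binom{\delta_a}2=\omega(A)$. Let $\zeta>0$ be the value of $z_q$ on sets with $m-c$ elements. Lemma \ref{lem:expansion} and \eqref{eq:lin} give
$$\hchi(\D_i)=\hchi+\omega(A)\Big(\frac g{N_a}-\alpha\binom{m-2}{c-2}\zeta\Big)+o(1/\ell).$$
Choose $\alpha$ so that the bracket equals $3\hchi/(2\delta_a)$. Then
$$\hchi(\D_i)=\Big(\frac14+\frac{3(2i-\delta_a)^2}{4\delta_a}+o(1)\Big)\hchi.$$
All $\chi(\D_i)$ have the same sign, so by Lemma \ref{lem:split}(i) some piece is not natural. The pieces with $0<i<\delta_a$ have smaller excess, and are eventually natural by induction. So that piece is $\D_0$ or $\D_{\delta_a}$.
\end{proof}

\begin{lemma}\label{lem:peel}
Given a counterexample of excess $\le1$, numbered as in \S\ref{sec:horace}, there is a counterexample in which $N_1$ is replaced by $N_1/2+O(1)$, the other sizes change by $O(1)$, and $|\chi|$ keeps at least $9/10$ of its value.
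\end{lemma}
\begin{proof}
Let $\pm$ be the sign of $\chi$, and fix a small $\tau>0$. We perform $\lfloor N_1/2\rfloor$ \emph{ordinary} steps, each with a natural trace satisfying
\begin{equation}\label{eq:target}
\tau\ell^{m-2}\le\pm\chi(\text{trace})\le2\tau\ell^{m-2}.
\end{equation}
If $c=2$ we also perform $O(1)$ auxiliary steps. Each of them uses $O(\ell)$ of the original components and has a natural trace with $0\le\pm\chi=O(\ell^{m-2})$. For small $\tau$ the last residual then keeps $9/10$ of $\chi$, and it cannot be natural.

Take the sequence of Lemma \ref{lem:schedule}(i) for the numbers $\theta_E$ of $q$. The $k$-th ordinary batch contains $b$ components of type $E=E_k$. While the density is near $q$, adding a component of type $E'$ to a batch lowers $\chi(\text{trace})$ by $\Theta(\ell^{m-|E'|})$, by \eqref{eq:lin}. There are three cases.
\begin{enumerate}[(a)]
\item If $|E|\ge3$, we reach \eqref{eq:target} by the choice of $b$.
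\item If $|E|=2$ and $c\ge3$, choose the largest $b$ with $\chi(\text{trace})\ge2\tau\ell^{m-2}$. We reach \eqref{eq:target} by adding $O(\ell^{c-2})$ components of one type $E'\supset E$ with $|E'|=c$.
\item If $|E|=c=2$, choose $b$ in the same way. We reach \eqref{eq:target} by adding $O(1)$ of the strips constructed in \S\ref{sec:sundials} below.
\end{enumerate}
The additions change the density of the trace by $O(1/\ell)$.

Let $\Delta_k$ be the distance from $q$ of the density after $k$ ordinary steps. By \eqref{eq:target} we have $b=(\kappa_E+O(\Delta_{k-1}+1/\ell))N^{E\sm1}$, where $N^{E\sm1}$ is formed with the sizes of the trace. On the other hand, if $\beta$ is the type of $E$, every ordinary step lowers $q_EN^\beta/\beta!$ by $(\theta_E\kappa_E+O(1/\ell))N^{E\sm1}$. Since $\mu_E(k)=\theta_Ek+O(1)$, partial summation gives
$$\Delta_k=O\Big(\Delta_0+\frac1\ell+\frac1\ell\sum_{j<k}\Delta_j\Big).$$
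As $k=O(\ell)$, the discrete Gronwall inequality yields $\Delta_k=O(\Delta_0+1/\ell)\to0$, uniformly in $k$. So the process can be carried out, and the last residual has limit density $q$.

The densities of the ordinary traces tend uniformly to the critical $c$-full densities $q^E$. In cases (a) and (b) these traces are therefore all natural from some term of the sequence on. Otherwise, picking a bad trace from infinitely many terms would contradict Proposition \ref{prp:fine} in dimension $m-1$. Case (c) and the auxiliary steps are treated in \S\ref{sec:sundials}.
\end{proof}

Granting \S\ref{sec:sundials}, we finish the proof of Proposition \ref{prp:fine}. Take a counterexample and halve every factor, as follows. If the excess is $\ge2$, use Lemma \ref{lem:halve} throughout. This multiplies $|\hchi|$ by at least $\min\{10/4,(7/4)^2\}+o(1)$. If the excess is $1$, use Lemma \ref{lem:peel} for the surface, and if it is $0$, use it for two factors in turn. In both cases this multiplies $|\hchi|$ by at least $4(9/10)^2+o(1)$, and we use Lemma \ref{lem:halve} for the other factors.

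We obtain a counterexample with the same $\delta$ and $q$, and asymptotically the same ratios of sizes, in which $\liminf\ell|\hchi|$ has grown by a factor of at least $5/4$. Finitely many repetitions contradict Proposition \ref{prp:coarse}.

\subsection{Sundials}\label{sec:sundials}
We complete the proof of Lemma \ref{lem:peel} when $c=2$. Here a single component of codimension $2$ changes $\chi(\text{trace})$ too much for \eqref{eq:target}. We obtain smaller units from the embedded components of sundials, a degeneration used in \cite{HH} and \cite{CT}.

Fix $\eta>0$, small in terms of $\tau$, $q$ and the ratios of the sizes. The constants in $O(\eta)$ and $\Theta(\cdot)$ below do not depend on $\eta$. We say that we \emph{complete} a batch when we add components of a given two-element type so that its trace has $C/\ell\le\pm\hchi=O(1/\ell)$, for a large constant $C$. Each added component lowers $\hchi$ by $\Theta(1/\ell)$, so this is possible if $\hchi$ is positive and bounded away from $0$ beforehand. In each use below the resulting density is within $O(\eta)$ of a fixed critical one. So the trace, if generic, is natural by Corollary \ref{cor:box}.

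Let $\Sigma$ be the surface with vertices $1$ and $2$, which is $\PP^2$ or $\PP^1\times\PP^1$. We suppress the factors that a subvariety does not involve, so that $D$ is a curve in $\Sigma$. Divide the ordinary steps into $O(1)$ \emph{stages} of at most $\eta\ell$ steps. For each stage and each vertex $v\ge3$, choose $\lceil\eta^{-2}\rceil$ general curves $\Gamma\subset\Sigma$. They are lines if $\Sigma=\PP^2$, and of the form $\PP^1\times\{\text{point}\}$ otherwise. Each $\Gamma$ meets each $D$ in one point. A step along $\Gamma$ is a step with the vertices $1$ and $2$ exchanged, so its trace is a box on $A\sm2$. Each $\Gamma$ is used for two auxiliary steps, one before its stage and one after.

\smallskip
\emph{Before the stage.} Specialize $\lfloor\eta N_v\rfloor$ components of type $\{2,v\}$ to $\Gamma\times W$, where $W$ is a generic set of points in the factor $v$. Specialize some components of type $\{1,2\}$ to a generic set of points $J\subset\Gamma$. Where two of these components meet, their ideals have the form $(x,y)$ and $(x,z)$, with $x$ the equation of $\Gamma$. The derived tensor product of these ideals is their product $G=(x^2,xy,xz,yz)$, because the two quotient rings have no $\operatorname{Tor}_i$ for $i\ge2$. We have $G+(x)=(x,yz)$ and $G:x=(x,y,z)$.

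So the argument of \S\ref{sec:horace} applies, with two changes. The trace is the generic box in which $J$ and $W$ occur as divisors. The residual acquires the components $J\times W$, of type $\{1,2,v\}$. We choose $|J|$ so as to complete this batch. The trace is then natural, and
$$|J|=(\kappa+O(\eta))N_1,\qquad\kappa=\frac{z_q(A\sm2)}{z_q(A\sm\{1,2\})}.$$
This estimate stays valid as $N_1$ decreases during the stage. We call $\{y\}\times W$, for $y\in J$, a \emph{strip}. Since $y$ is generic on $\Gamma$, a strip misses every $D$ and every other $\Gamma$, and so does not affect their traces. Each $\Gamma$ has more strips than the stage has steps.

\smallskip
\emph{During the stage.} Consider an ordinary step with $E=\{1,u\}$. Put $v=u$ if $u\ge3$, and $v=3$ if $u=2$. For any curve $\Gamma$ belonging to $v$, we may specialize one unused $y\in J$ to $\Gamma\cap D$ and add its strip to the batch. The members of the batch stay pairwise disjoint, since $u\in\{2,v\}$. Each strip lowers $\chi(\text{trace})$ by $\Theta(\eta\ell^{m-2})$, and $\lceil\eta^{-2}\rceil$ strips are on offer. For small $\eta$ we can therefore reach \eqref{eq:target}.

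The trace is generic except for its strips. Remove each strip by a step within the trace, at the point $y$ of the factor $2$, completing the batch $\{y\}\times W$ with components of type $\{2,v\}$. This is possible once
$$\eta<z_{q^E}(A\sm\{1,2\})/z_{q^E}(A\sm\{1,2,v\}).$$
The traces of these $O(1)$ steps are generic, hence natural, and have $0\le\pm\chi=O(\ell^{m-3})$. What remains is a generic box with limit density $q^E$ and $\pm\chi\ge\tau\ell^{m-2}/2$. It is natural by induction, as in cases (a) and (b). Hence the ordinary trace is natural.

\smallskip
\emph{After the stage.} Let $J'\subseteq J$ be the set of unused points. Perform a step along $\Gamma$ with the batch $J'\times W$, completed with components of type $\{2,v\}$. This removes the remaining strips. The trace is generic except for the grid $J'\times W$.

Remove the grid by $|W|$ steps within the trace, at the points $w\in W$ of the factor $v$, completing each batch $J'\times\{w\}$ with components of type $\{1,v\}$. Such a completed batch has $(\kappa'+o(1))N_1$ members, where
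$$\kappa'=\frac{z_q(A\sm\{2,v\})}{z_q(A\sm\{1,2,v\})}>\kappa$$
by Lemma \ref{lem:shearer}(iv). So for small $\eta$ it has room for $J'$. There are enough components, since $q_{\{1,v\}}>0$ and only $O(\eta\ell^2)$ are needed. The traces of these steps are generic, hence natural, and their Euler characteristics have sign $\pm$ and sum $O(\eta\ell^{m-2})$. What remains is a generic box whose density has moved by $O(\eta)$, and which has $\pm\hchi\ge C/(2\ell)$. It is natural by Corollary \ref{cor:box}. Hence the trace along $\Gamma$ is natural.

This completes the proofs of Lemma \ref{lem:peel} and Proposition \ref{prp:fine}.

\subsection{Finishing the Proof of Theorem \ref{thm:HF}}\label{sec:finish}
Let $n_c$ be the number of spaces of codimension $c$ in $X$. Suppose first that $X$ has no isolated points, that is, $n_d=0$. For real $N>0$ let $p(N)$ be the symmetric density on $A=\{1,\dots,d\}$ that equals $c!\,n_c/N^c$ on $c$-sets. Put $N^*=\inf\{N:p(N)\in\Sh_A\}$. By Lemma \ref{lem:shearer}, $N^*$ is the largest root of $z_{p(N)}(A)=0$, and $c!\,n_c\le(N^*)^c$.

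\begin{lemma}\label{lem:sequence}
Every sequence of such arrangements with $n\to\infty$ has a subsequence along which $e=N^*+O(1)\to\infty$, and the following hold for integers $\nu=e+O(1)$.
\begin{enumerate}[(i)]
\item $P_j(\nu)=\Theta(e^j)$ for $j<d$.
\item If $\liminf|P_d(\nu)|/e^{d-1}>0$, then eventually $\HF(I_X,\nu)\le\max\{P_d(\nu),0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N^*\to\infty$, and we may assume $p(N^*)\to q$. As $z_q(A)=0$, the density $q$ is $c$-full for some $c<d$. It is critical by Lemma \ref{lem:shearer}(iii). Let $\zeta_j$ be the value of $z_q$ on $j$-sets, so that $\zeta_j>0$ for $j<d$. For $\nu=N^*+O(1)$, Lemma \ref{lem:expansion} gives
$$P_j(\nu)=(\zeta_j+o(1))(N^*)^j/j!\quad(j<d),\qquad P_d(\nu)=O((N^*)^{d-1}).$$
Since $P_d(\nu)-P_d(\nu-1)=P_{d-1}(\nu)$, the polynomial $P_d$ changes from negative to positive within a bounded distance of $N^*$. The condition that defines $e$ persists for larger integers, because $P_j(\nu+1)=\sum_{i\le j}P_i(\nu)$. Hence $e=N^*+O(1)$, and (i) follows. Part (ii) is Proposition \ref{prp:fine} for one factor of dimension $d$.
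\end{proof}

By induction on $d$ we now prove Theorem \ref{thm:HF} together with
\begin{equation}\label{eq:upper}
\reg(X)\le e(X)+1\qquad\text{for } n\ge n_0(d).
\end{equation}

We begin with arrangements without isolated points, so that $d\ge3$. If either assertion failed for arbitrarily large $n$, we could take a sequence of failures as in Lemma \ref{lem:sequence}. Let $\bar X$ be a general hyperplane section. By induction and \cite{DS}, $\reg(\bar X)\le e(\bar X)+n_0(d-1)$. By Lemma \ref{lem:sequence}(i), $e-e(\bar X)\to\infty$. So eventually $\reg(\bar X)\le e$, and by \S\ref{sec:reg}
\begin{equation}\label{eq:H2}
H^i(\I_X(\nu))=0\qquad\text{for } i\ge2,\ \nu\ge e-i.
\end{equation}
In particular $\HF(I_X,\nu)=P_d(\nu)+h^1(\I_X(\nu))$ for $\nu\ge e-2$.

By Lemma \ref{lem:sequence}(i) we have $P_d(e-2)<0\le P_d(e-1)$, and consecutive values of $P_d$ near $e$ increase by $\Theta(e^{d-1})$. So Lemma \ref{lem:sequence}(ii) applies to $\nu=e-3$, to $\nu=e$, and to at least one of $e-2$ and $e-1$. The first gives $\HF(I_X,\nu)=0$ for all $\nu\le e-3$. The second gives $H^1(\I_X(e))=0$. With \eqref{eq:H2} this yields \eqref{eq:upper}, and hence \eqref{eq:HF} for all $\nu\ge e$. The third gives \eqref{eq:HF} in one of the two remaining degrees. So both assertions hold once $n$ is at least some $n_1(d)$.

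In general write $X$ as the union of $n_d$ generic points and an arrangement $X'$ without isolated points. Put $e'=e(X')$ and $r'=\reg(X')$, both being $0$ if $X'$ is empty. The points lower $P_d$ by $n_d$ and do not change $P_j$ for $j<d$. Thus $e'\le e$, and for $\nu\ge e'-1$ we have $P_d(\nu)\ge0$ if and only if $\nu\ge e-1$. Also
$$\HF(I_X,\nu)=\max\{\HF(I_{X'},\nu)-n_d,\,0\}.$$
Hence \eqref{eq:HF} holds for $X$ in every degree in which it holds for $X'$. As the points do not affect $H^i$ for $i\ge2$, we also get $\reg(X)\le\max\{e,r'\}$.

Suppose $X'$ has at least $n_1(d)$ components. Then $r'\le e'+1$, which gives \eqref{eq:upper}, and \eqref{eq:HF} fails in at most one degree, which is $\le e-1$. That degree cannot be below $e-2$, since a failure there would force one at $e-2$ as well.

Otherwise $r'$ is bounded and $n_d\to\infty$, so $e>r'$ for large $n$. This includes the case $d=2$. Then $\reg(X)\le e$, and \eqref{eq:HF} holds for $\nu\ge e-2$ and therefore for all $\nu$. \qed

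\section{Proof of Theorem \ref{thm:pure}}\label{sec:pure}

For $c=d$ the arrangement consists of generic points, $e$ is the least integer with $\binom{e-1+d}d\ge n$ and $e\ge1$, and the assertions are clear. Let $c<d$. Counting families of disjoint $c$-sets gives
$$z_{p(N)}(A)=d!\sum_{0\le j\le d/c}\frac{(-1)^j}{j!\,(d-cj)!}\Big(\frac n{N^c}\Big)^j.$$
So $N^*=\xi n^{1/c}$, and $e=\xi n^{1/c}+O(1)$ by Lemma \ref{lem:sequence}.

Fix $\varepsilon>0$. By Lemma \ref{lem:sequence}(ii) and \eqref{eq:H2}, if $n$ is large and \eqref{eq:HF} fails in degree $\nu$, then
$$\xi n^{1/c}=\nu+O(1)\qquad\text{and}\qquad|P_d(\nu)|\le\varepsilon\nu^{d-1}.$$
Fix a large $\nu$. The first condition confines $n$ to an interval. On it, passing from $n$ to $n+1$ lowers $P_d(\nu)$ by $P_{d-c}(\nu)=\Theta(\nu^{d-c})$. So only $O(\varepsilon\nu^{c-1}+1)$ values of $n$ satisfy both conditions. Summing over $\nu=O(x^{1/c})$, the number of $n\le x$ for which \eqref{eq:HF} fails in some degree is $O(\varepsilon x)+o(x)$. As $\varepsilon$ is arbitrary, these $n$ have density zero. \qed

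\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $r=\reg(X)$. By \S\ref{sec:reg}, the ideal sheaf of the section of $X$ by a general $\PP^j$ has no higher cohomology in degree $r-1$. Its Euler characteristic $P_j(r-1)$ is therefore non-negative, for every $j\le d$. Hence $e(X)\le\reg(X)$, for every $n$. The upper bound is \eqref{eq:upper}.

Now let all the spaces have codimension $c$. For large $n$ we have \eqref{eq:H2}, which is also clear for points. By Theorem \ref{thm:pure}, $\HF(I_X,e-1)=P_d(e-1)$ for all $n$ outside a set of density zero. For those $n$ we get $H^1(\I_X(e-1))=0$, and so $\reg(X)=e(X)$. \qed

\end{document}
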